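\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Weighted matroid intersection with $\tilde{O}(n+r^5)$ rank queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact matroid intersection when the rank $r$ is small compared with the number $n$ of elements. For integer weights up to $W$, we show that a common independent set of maximum weight can be found with $(n+r^5)\log^{O(1)}(nW)$ rank oracle calls. This is optimal up to the logarithmic factors when $r\le n^{1/5}$. With the weaker independence oracle, we find an augmenting path with $\tilde{O}(n+r^2)$ calls and a common independent set of maximum size with $\tilde{O}(n\sqrt r+r^3)$ calls.
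\end{abstract}

\section{Introduction}

Let $M_1,M_2$ be matroids on a set $E$ of $n\ge 2$ elements, with rank functions $r_1,r_2$ and closure operators $\cl_1,\cl_2$. Every element has an integer weight $1\le w_e\le W$. We want a common independent set of maximum weight $\OPT$, and we count oracle calls. An independence oracle tells whether a set is independent, and a rank oracle returns its rank. With $O(n)$ calls we can delete the loops, find a maximal common independent set, and truncate both matroids to twice its size. Thus we assume that there are no loops and that the larger rank $r$ is at most twice the maximum size of a common independent set. Let $L=\log_2(nW)$. The notation $\tilde{O}$ hides powers of $L$, and \emph{with high probability} means with probability $1-(nW)^{-c}$ for a constant $c$ of our choice.

For $U\subseteq E$, let $\OPT(U)$ be the optimum within $U$ and let $P_i(U)$ be the convex hull of the subsets of $U$ that are independent in $M_i$. By Edmonds' theorem~\cite{Edmonds70}, $\OPT(U)$ is the maximum of $\ip{w}{x}$ over $P_1(U)\cap P_2(U)$. For a nonnegative vector $u$ on $U$, the greedy algorithm gives
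\begin{equation}\label{eq:h}
h_i(u):=\max_{x\in P_i(U)}\ip{u}{x}=\int_0^\infty r_i(\{e\in U:u_e\ge t\})\,dt .
\end{equation}
As in Frank's weight splitting~\cite{Frank81}, a \emph{dual solution} on $U$ is a pair of nonnegative vectors with $u^1+u^2\ge w$ on $U$. Its \emph{cost} is $h_1(u^1)+h_2(u^2)$. It extends to $E$ as follows. Let $\theta_i(e)$ be the largest $t>0$ with $e\in\cl_i(\{f\in U:u^i_f\ge t\})$, or $0$ if there is none. We call $e$ a \emph{violator} if $\theta_1(e)+\theta_2(e)<w_e$. Since $\theta_i\ge u^i$ on $U$, there are no violators in $U$. By~\eqref{eq:h}, the sum of $\theta_i$ over an independent set of $M_i$ is at most $h_i(u^i)$. Hence, if the cost is below $\OPT$, every optimal solution contains a violator.

All entries of our dual solutions will lie on a fixed \emph{grid}, the multiples of a number $\gamma=2^{-O(L)}$ in $[0,4W]$. The \emph{blocks} of a chain of flats $\F$ are the differences of consecutive members of $\F\cup\{\emptyset,E\}$. A \emph{profile} is a function from $E$ to the grid that is constant on the blocks of some chain of flats of $M_1$ or $M_2$. For example, $\theta_1$ and $\theta_2$ are profiles. A profile is determined by a matroid, an ordered basis and at most $r$ values, so there are $2^{O(rL)}$ profiles.

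Our starting point is Clarkson's reweighting algorithm~\cite{Clarkson95}. Versions of it were used for approximate matching by Assadi~\cite{Assadi24} and for approximate matroid intersection by Quanrud~\cite{Quanrud24}. A \emph{phase} receives a number $1\le\Delta\le rW$ and a common independent set $I_0$ with $w(I_0)\ge\OPT-\Delta$. It starts from a set $U\supseteq I_0$ and gives every element of $E$ multiplicity $1$. It then performs $T$ \emph{steps}, where $T$ is the least power of two above $CrL$ and $C$ is a large constant. A step has three parts.
\begin{enumerate}
\item Add to $U$ a sample of $\lceil Cr^2L\rceil$ elements, drawn independently in proportion to multiplicity.
\item Compute a dual solution on $U$ of cost at most $\OPT(U)+\Delta/2$.
\item Find all violators and double their multiplicities.
\end{enumerate}

\begin{lemma}[after \cite{Clarkson95}]\label{lem:clarkson}
With high probability, $\OPT(U)\ge\OPT-\Delta/2$ at the end of the phase.
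\end{lemma}
\begin{proof}
There are $2^{O(rL)}$ possible sets of violators. With high probability, the sample of each step meets all those that carry more than a $1/(2r)$ fraction of the multiplicity. The actual violators avoid $U$, so the final total multiplicity is at most $ne^{T/(2r)}$. If the conclusion fails, a fixed optimal solution contains a violator in every step, and one of its elements reaches multiplicity $2^{T/r}$. This is impossible for $T\ge 6r\ln n$.
\end{proof}

Testing every element in every step takes $\tilde{O}(nr)$ calls. This is also the cost of Cunningham's algorithm~\cite{Cunningham86} when it is implemented with binary search~\cite{Nguyen19,CLSSW19}. Better exact algorithms have been published, but all of them spend a power of $r$ calls per element. With a rank oracle, the bounds are $\tilde{O}(n\sqrt r)$ without weights~\cite{CLSSW19} and $\tilde{O}(nr^{3/4})$ with weights~\cite{Tu22}. With an independence oracle, they are $\tilde{O}(nr^{3/4})$ without weights~\cite{Blikstad21} and $\tilde{O}(nr)$ with weights~\cite{EN26}, and a single augmenting path costs $\tilde{O}(n\sqrt r)$~\cite{BBMN21}. Nearly linear bounds are known for approximations, such as $O(n\log n/\eps)$ rank calls for a $(1-\eps)$-approximation with weights~\cite{HK26}. We show that polylogarithmically many calls per element suffice to solve the weighted problem exactly.

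\begin{theorem}\label{thm:rank}
There is a randomized polynomial time algorithm that, with high probability, finds a common independent set of maximum weight using $O(nL^6)+\tilde{O}(r^5)$ rank oracle calls.
\end{theorem}

Already for matroids of rank one, deciding whether some element is a loop in neither is set disjointness, so $\Omega(n)$ calls are necessary~\cite{KS92}. By rounding, Theorem~\ref{thm:rank} also gives a $(1-\eps)$-approximation for real weights in which the dependence on $1/\eps$ is polylogarithmic.

The main idea is to choose the dual solutions so that they are predictable. To see that $e$ is not a violator, it is enough to guess a number $g$ with $\theta_1(e)\ge g$ and $\theta_2(e)\ge w_e-g$. A rank oracle checks many guesses at once, so we only pay for the wrong ones. Section~\ref{sec:dual} constructs dual solutions for which an average element needs only $L^{O(1)}$ wrong guesses in a whole phase, and Section~\ref{sec:rank} makes the guesses. We borrow the logarithmic barrier from interior point methods and heavy paths from~\cite{ST83}. Cutting plane methods were used earlier to bound the query complexity of matroid intersection~\cite{LSW15} and of bipartite matching~\cite{BBEMN22}.

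We do not know how to check many guesses at once with an independence oracle. For that oracle, a separate argument in Section~\ref{sec:ind} gives a nearly linear bound for one augmenting path.

\begin{theorem}\label{thm:ind}
Given a common independent set, one can find a larger one, or conclude that none exists, with $\tilde{O}(n+r^2)$ independence oracle calls in expectation. A common independent set of maximum size can be found with $\tilde{O}(n\sqrt r+r^3)$ such calls in expectation.
\end{theorem}

Neither theorem improves the known bounds when $r$ is close to $n$.

\section{Construction of the dual solutions}\label{sec:dual}

This section implements the second part of a step. We take the dual solution from a perturbed linear program, which maintains fractional independent sets with a little mass on every element of a random sample. Some of these are confined to a face of $P_1(U)$, given by a chain of flats that only gets finer. By complementary slackness, elements in one block of the chain have nearly the same dual value, so one guess serves the whole block. A logarithmic reward on the masses creates enough slack to absorb the error. The guess can fail only if the program has moved far from where it started. We charge a penalty for this and never refund it, which limits the number of failures.

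\paragraph{Parameters.} Let $J=1+\log_2T$ and $m=Tr$. At the start of the phase, put each element in a set $R$ independently with probability $q=\min(1,m/n)$, and let $U=I_0\cup R$. With high probability $|R|\le 2m$, which we assume from now on. Then $|U|=\tilde{O}(r^3)$ throughout the phase. Let $K$ be the least positive integer with $(6/5)^K\ge 24WJm(K+2)$, so that $J,K=O(L)$. Define
\[
\mu=\frac{\Delta}{12Jm(K+2)},\qquad \Gamma=2m(K+2)\mu=\frac{\Delta}{6J},\qquad \eps_1=\frac{\mu}{1000J},\qquad \sigma_k=2W(5/6)^k .
\]
Let $\delta$ be a power of two in $(\sigma_K/40,\sigma_K/20]$.

\paragraph{Rewards.} Let $\phi$ be the concave piecewise linear function with $\phi(0)=0$ and pieces $k=0,\ldots,K+1$, where piece $k$ has slope $\sigma_k$ and length $\mu/\sigma_k$. Let $X$ be its domain. On piece $k$, the function $\phi$ goes from $k\mu$ to $(k+1)\mu$. Since $\mu/\sigma_K\ge1$, pieces $0,\ldots,K$ cover $[0,1]$. For a \emph{scale} $k\in\{0,\ldots,K\}$, let $d_k(\xi)$ be the distance from $\phi(\xi)$ to the interval $[k\mu,(k+1)\mu]$, and let $\psi_k=\phi-d_k/10$. The slope of $\psi_k$ on piece $i$ is $1.1\sigma_i$, $\sigma_i$ or $0.9\sigma_i$ according as $i<k$, $i=k$ or $i>k$. Thus $\psi_k$ is concave, with slopes in $[0,3W]$.

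\paragraph{Epochs.} For each level $j=0,\ldots,J-1$, divide the phase into consecutive \emph{epochs} of $2^j$ steps. For the current epoch of level $j$ we keep
\begin{itemize}
\item a set $A_j\subseteq R$ of \emph{active} elements, each with a scale $k_j(e)$, and
\item a chain $\F_j$ of flats of $M_1$, each spanned by its intersection with $U$.
\end{itemize}
Let $\Phi_j$ be the face of $P_1(U)$ on which $x(F\cap U)=r_1(F)$ for all $F\in\F_j$. For $e\in R$, let $\psi_{j,e}=\psi_{k_j(e)}$ if $e\in A_j$, and $\psi_{j,e}=\phi$ otherwise. Let $\Psi_j(x)=\sum_{e\in R}\psi_{j,e}(x_e)$.

\paragraph{The program.} A \emph{state} consists of $y\in P_2(U)$ and, for each level $j$, of $a_j\in P_1(U)$, $b_j\in\Phi_j$ and $s_j\in[0,1/2]$. With $x=\frac1J\sum_j((1-s_j)a_j+s_jb_j)$, its value is
\[
\val=\sum_{e\in U}w_e\min(x_e,y_e)+\frac1J\sum_j\Big[(1-s_j)\Psi_j(a_j)+s_j\Psi_j(b_j)-(1-2s_j)\mu|A_j|\Big].
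\]
Since $\min(x,y)\in P_1(U)\cap P_2(U)$, every state satisfies
\begin{equation}\label{eq:val}
\val\le\OPT(U)+\Gamma .
\end{equation}
The \emph{penalty} of an element $e\in A_j$ with scale $k$ is
\[
\pi_{j,e}=\frac{(1-s_j)\,d_k(a_{j,e})+s_j\,d_k(b_{j,e})}{10}+(1-2s_j)\mu\ \ge 0 .
\]
Removing $e$ from $A_j$ increases the value of the state by exactly $\pi_{j,e}/J$.

The \emph{multipliers} are a vector $p$ on $U$ with $0\le p\le w$, and vectors $\alpha_j,\beta_j\in[0,3W]^R$, which we extend by zero to $U$. Let $\psi^*_{j,e}(\alpha)=\max_{\xi\in X}(\psi_{j,e}(\xi)-\alpha\xi)$, and for a vector $\alpha$ let $\Psi_j^*(\alpha)=\sum_{e\in R}\psi^*_{j,e}(\alpha_e)$. Define
\begin{align*}
\Lambda=\ip{w-p}{y}+\frac1J\sum_j\Big[&(1-s_j)\big(\ip{p+\alpha_j}{a_j}+\Psi_j^*(\alpha_j)\big)\\
&+s_j\big(\ip{p+\beta_j}{b_j}+\Psi_j^*(\beta_j)\big)-(1-2s_j)\mu|A_j|\Big].
\end{align*}
We have $w_e\min(x_e,y_e)\le p_ex_e+(w_e-p_e)y_e$ and $\psi_{j,e}(\xi)\le\alpha\xi+\psi^*_{j,e}(\alpha)$, with equality for suitable multipliers in the allowed ranges. Hence $\val$ is the minimum of $\Lambda$ over the multipliers. Let $D$ be the maximum of $\Lambda$ over the states, as a function of the multipliers. Now $\Lambda$ is convex in the multipliers. It is affine in the variables $y$, $s_j$, $(1-s_j)a_j$ and $s_jb_j$, which range over a polytope. By the minimax theorem,
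\begin{equation}\label{eq:minimax}
\min D=\max\val .
\end{equation}
This remains true if the polytopes for $y,a_j,b_j$ are replaced by nonempty subpolytopes.

We need a nearly optimal pair, together with a refinement of the chains that exposes the multipliers.

\begin{claim}\label{clm:solve}
With $\tilde{O}(r^4)$ rank calls and in polynomial time, we can compute a state, multipliers on the grid, chains $\F_j'\supseteq\F_j$ of flats spanned by elements of $U$, and profiles $\lambda_j$ constant on the blocks of $\F_j'$, such that
\begin{enumerate}
\item $D-\val\le\eps_1$, where $D$ is defined by the old chains;
\item $b_j$ lies in the face defined by $\F_j'$;
\item if $s_j\ge1/4$ and $b_{j,e}>0$, then $\lambda_j(e)\le p_e+\beta_{j,e}\le\lambda_j(e)+\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\eps=\eps_1\delta/(32rJW)$. We first find a pair with $D-\val\le\eps$. Locate every element of $U$ in every chain by binary search. The value and a subgradient of $D$ are obtained from $2J+1$ runs of the greedy algorithm. For $\Phi_j$, it scans $U$ block by block, in order of decreasing weight within a block. Each run uses $O(r\log n)$ rank calls, since the next element that increases the rank can be found by binary search.

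Vaidya's deterministic method~\cite{Vaidya96} minimizes a convex function of absolute value at most $G$ on a $d$-dimensional box, to within $\eps/2$, with $O(d\log(dG/\eps))$ such evaluations and in polynomial time. Here $d=\tilde{O}(r^3)$, while $G$, $1/\eps$ and the Lipschitz constant of $D$ are $(nW)^{O(1)}$. So the method uses $\tilde{O}(r^4)$ calls.

Replace the polytope of each of $y,a_j,b_j$ by the convex hull of the greedy sets found for it, and let $\tilde D$ be the resulting dual function. The method would have received the same values and subgradients from $\tilde D$. Hence the best point it evaluated satisfies $D\le\min\tilde D+\eps/2$. Round this point to the grid. We fix the spacing $\gamma\le\min(1,\delta)$ in advance, as a power of two so small that rounding changes $D$ by at most $\eps/2$. By~\eqref{eq:minimax}, an explicit linear program now gives a state with $D-\val\le\eps$. Each $b_j$ comes with a distribution on vertices $I$ of $\Phi_j$ whose mean is $b_j$.

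Next we refine the chains. If $s_j<1/4$, let $\F_j'=\F_j$ and $\lambda_j=0$. Otherwise let $z=p+\beta_j$. Since $D-\Lambda\le\eps$, the value $\ip{z}{b_j}$ is within $4J\eps$ of the maximum of $\ip{z}{\cdot}$ over $\Phi_j$. Let $B_i=F_i\setminus F_{i-1}$ be the blocks of $\F_j$. For $t>0$ and a vertex $I$ of $\Phi_j$, define
\[
B_{i,t}=\{e\in U\cap B_i:z_e\ge t\},\qquad F_{i,t}=\cl_1(F_{i-1}\cup B_{i,t}),
\]
\[
\df(I,t)=\sum_i\big(r_1(F_{i,t})-r_1(F_{i-1})-|I\cap B_{i,t}|\big).
\]
Each term of the sum is a nonnegative integer, because $I$ contains a basis of $F_{i-1}$. The greedy vertex has $\df=0$ for all $t$. Also $z(I)=\sum_i\int_0^\infty|I\cap B_{i,t}|\,dt$. Therefore $\mathbb{E}_I\int_0^\infty\df(I,t)\,dt\le4J\eps$.

The integrand is constant between grid points. By averaging, there is a grid point $t_0\in(0,\delta]$ such that $Q=\{t_0,t_0+\delta,t_0+2\delta,\ldots\}$ satisfies
\[
\mathbb{E}_I\sum_{t\in Q}\df(I,t)\le\frac{4J\eps}{\delta}=\frac{\eps_1}{8rW}<1 .
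\]
Replace $b_j$ by the mean of $I$ conditioned on $\df(I,t)=0$ for all $t\in Q$. This moves $b_j$ by at most $\eps_1/(4W)$ in the $\ell_1$ norm. The value is $(2W/J)$-Lipschitz in $b_j$ for this norm, so all levels together lose at most $\eps_1/2$. This proves the first property.

Let $\F_j'$ consist of $\F_j$ and the flats $F_{i,t}$ with $t\in Q$. It is a chain, since $F_{i-1}\subseteq F_{i,t}\subseteq F_i$. For $e\in B_i$, let $\lambda_j(e)$ be the largest $t\in Q$ with $e\in F_{i,t}$, or $0$ if there is none. This is constant on the blocks of $\F_j'$. For a surviving vertex $I$ and $t\in Q$, the set $(I\cap F_{i-1})\cup(I\cap B_{i,t})$ is a basis of $F_{i,t}$, which gives the second property. It also shows that an element $e\in I\cap B_i$ lies in $F_{i,t}$ if and only if $z_e\ge t$, which gives the third.
\end{proof}

\paragraph{One step.} Take the state of the previous step and extend it by zero to the new elements of $U$. In the first step, take $s_j=1/2$ and let $y,a_j,b_j$ all be the indicator vector of $I_0$. Then do the following.
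\begin{enumerate}
\item \emph{Restart} every level $j$ at which a new epoch begins. That is, replace both $a_j$ and $b_j$ by $\bar a=(1-s_j)a_j+s_jb_j$, set $s_j=1/2$, empty the chain $\F_j$, and let $A_j=R$. Give each $e\in R$ a scale $k$ with $d_k(\bar a_e)=0$.
\item Apply Claim~\ref{clm:solve} and adopt its state and chains. Output the dual solution $u^1=p+\max_j\alpha_j$, $u^2=w-p$, where the maximum is coordinatewise.
\item For every level $j$, \emph{deactivate} (remove from $A_j$) all elements with $\pi_{j,e}\ge\mu/80$.
\end{enumerate}

We now show that the dual solution is accurate enough, that deactivations are rare, and that active elements are predictable.

\begin{claim}\label{clm:cost}
The cost of $(u^1,u^2)$ is at most $\OPT(U)+\Delta/2$.
\end{claim}
\begin{proof}
We have $\Psi_j^*(\alpha_j)\ge\Psi_j(0)\ge-K\mu|R|/10$. Considering the states with all $s_j=0$ gives
\[
h_2(w-p)+\frac1J\sum_jh_1(p+\alpha_j)\le D+\Gamma\le\OPT(U)+3\Gamma ,
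\]
where the last inequality uses~\eqref{eq:val} and $\eps_1\le\Gamma$. Let $\kappa=h_1(p)+h_2(w-p)-\OPT(U)$ and $\kappa_j=h_1(p+\alpha_j)-h_1(p)$. These numbers are nonnegative and $\kappa+\frac1J\sum_j\kappa_j\le3\Gamma$.

For each $t$, the set $\{u^1\ge t\}$ is the union of the sets $\{p+\alpha_j\ge t\}$, all of which contain $\{p\ge t\}$. By submodularity of $r_1$ and~\eqref{eq:h}, we get $h_1(u^1)-h_1(p)\le\sum_j\kappa_j$. So the cost exceeds $\OPT(U)$ by at most $\kappa+\sum_j\kappa_j\le3J\Gamma=\Delta/2$.
\end{proof}

\begin{claim}\label{clm:deact}
A phase has $O(mL^3)$ deactivations, counted over all levels and steps.
\end{claim}
\begin{proof}
We follow the value of the current state. Enlarging $U$ does not change it. A restart leaves $x$ unchanged, drops the old penalties, and creates penalties equal to zero. By concavity of $\phi$, it does not decrease the value. In particular, the value is at least $w(I_0)\ge\OPT-\Delta$ after the restarts of the first step.

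The function $D$ bounds the value of every state, so an application of Claim~\ref{clm:solve} decreases the value by at most $\eps_1$. Each deactivation increases it by at least $\mu/(80J)$. By~\eqref{eq:val}, it never exceeds $\OPT+\Gamma$. The number of deactivations is therefore at most
\[
\frac{80J}{\mu}(\Delta+\Gamma+T\eps_1)\le\frac{160J\Delta}{\mu}=O(mJ^2K).\qedhere
\]
\end{proof}

We say that $e\in E$ \emph{accepts} a number $g$ if $\theta_1(e)\ge g$ and $\theta_2(e)\ge w_e-g$, and that it \emph{rejects} $g$ otherwise. A violator rejects every number. For a number $\lambda$, define the guesses
\[
g_0(\lambda)=W,\qquad g_k(\lambda)=\lambda-\tfrac23\sigma_k\quad(1\le k\le K).
\]

\begin{claim}\label{clm:accept}
If $e\in A_j$ has scale $k$ and is not deactivated at level $j$ in the current step, then it accepts $g_k(\lambda_j(e))$ in this step.
\end{claim}
\begin{proof}
Write $a,b,\alpha,\beta$ for the $e$-coordinates of $a_j,b_j,\alpha_j,\beta_j$. From $\pi_{j,e}<\mu/80$ we get $s_j>1/4$ and $d_k(a),d_k(b)<\mu/2$. The difference $\Lambda-\val\le\eps_1$ is a sum of nonnegative terms, one of which is $\frac{s_j}{J}(\beta b+\psi^*_{j,e}(\beta)-\psi_k(b))$. Hence
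\begin{equation}\label{eq:slope}
\psi_k(\xi)-\psi_k(b)\le\beta(\xi-b)+\mu/250\qquad\text{for all }\xi\in X .
\end{equation}
Let $\eta=\mu/(2.4\sigma_k)$. On the pieces with index in $\{k-1,k,k+1\}$, the slope of $\phi$ is at most $1.2\sigma_k$, so moving by $\eta$ changes $\phi$ by at most $\mu/2$. Thus $[b,b+\eta]$ lies within these pieces, and so does $[b-\eta,b]$ if $k\ge1$. The slopes of $\psi_k$ there are between $0.75\sigma_k$ and $1.32\sigma_k$.

Apply~\eqref{eq:slope} at the ends of these intervals, and note that $\mu/(250\eta)<0.01\sigma_k$. We obtain $\beta\ge0.74\sigma_k$. If $k\ge1$, we also obtain $\beta\le1.33\sigma_k$ and $b\ge\eta>0$. The same argument for $a$ gives $\alpha\ge0.74\sigma_k$.

Recall that $\theta_1(e)\ge p_e+\alpha$ and $\theta_2(e)\ge w_e-p_e$. If $k=0$, then $\theta_1(e)\ge\alpha\ge W\ge w_e$, so $e$ accepts $W$. If $k\ge1$, the third property of Claim~\ref{clm:solve} gives
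\[
0\le\beta-\delta-\tfrac23\sigma_k\le g_k(\lambda_j(e))-p_e\le\beta-\tfrac23\sigma_k\le\alpha ,
\]
and $e$ accepts every number in $[p_e,p_e+\alpha]$.
\end{proof}

It remains to pass from the sample to the whole ground set. An element $e\in E$ is \emph{good} for an epoch of level $j$ if there is one scale $k$ such that $e$ accepts $g_k(\lambda_j(e))$ in every step of the epoch. Otherwise it is \emph{bad} for the epoch.

\begin{claim}\label{clm:bad}
With high probability, a phase has $O((n+m)L^3)$ pairs of an element and an epoch for which it is bad.
\end{claim}
\begin{proof}
The set of elements that are bad for an epoch of $\tau$ steps is determined by the $3\tau$ profiles $\theta_1,\theta_2,\lambda_j$ of these steps. So it belongs to a family of $2^{O(\tau rL)}$ sets that does not depend on $R$. For a fixed set $Y$, the Chernoff bound gives $\Pr[|Y\cap R|\le q|Y|/2]\le e^{-q|Y|/8}$. By a union bound, with high probability
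\[
q|Y|\le2|Y\cap R|+O(\tau rL)
\]
for every $\tau$ and every $Y$ in the corresponding family.

By Claim~\ref{clm:accept}, an element of $R$ is bad for an epoch only if it is deactivated at that level during the epoch. The lengths of all epochs sum to $JT$. Summing over the epochs and using Claim~\ref{clm:deact}, the number of bad pairs is $O(mL^3+JTrL)/q=O(mL^3/q)$. Finally, $m/q=\max(n,m)$.
\end{proof}

\section{Implementation of Clarkson's algorithm}\label{sec:rank}

We now find the violators without testing the elements one at a time. We cannot afford to keep track of the block of each element, and we do not know its scale. Instead, each element stores a candidate for both and corrects them only after a wrong guess.

The blocks of an epoch form a tree. The root is $E$, and the children of a block are the parts into which the next refinement splits it. There may be just one part. The \emph{width} of a block $F\setminus F'$ is $r_1(F)-r_1(F')\ge1$. The widths of the children sum to the width of the parent. We mark one child of largest width as \emph{heavy}, so every other child has at most half the width of its parent.

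In each step, every element \emph{follows} the longest current epoch that it has not abandoned. Such an epoch exists, since the epoch of level $0$ is new. The element stores a current block $B$ of this epoch and a scale $k$. When it starts to follow the epoch, $k=0$ and $B$ is the block reached from the root through heavy children. In later steps, $B$ is replaced by its heavy child. The guess of the element is $g=g_k(\lambda_j(B))$, where $j$ is the level of the epoch. All of this needs no oracle calls on the element.

Each of the conditions $\theta_1(e)\ge g$ and $\theta_2(e)\ge w_e-g$ is either trivial or says that $e$ lies in one of the flats $\cl_i(\{u^i\ge t\})$. There are $O(r)$ such flats. For each of them, let $S$ be a spanning set and let $Y$ be the set of elements that are required to lie in it. A subset $Y'\subseteq Y$ lies in the flat if and only if $r_i(S\cup Y')=r_i(S)$. By halving $Y$ recursively, we list the elements outside the flat with $O(\log n)$ calls for each, plus one call for the flat.

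For every element $e$ that rejects its guess, we compute $\theta_1(e)$, $\theta_2(e)$ and its true block by binary search along the chains. This tells us whether $e$ is a violator. Since violators reject every number, we find all of them. We then update the element in one of two ways.

\paragraph{Case 1.} The stored block does not contain $e$. We replace it by the true block. Since the previous such correction, or since the root if there was none, the path of true blocks of $e$ has passed to a child that is not heavy. So the width has at least halved, and this case occurs at most $\log_2r$ times while $e$ follows one epoch.

\paragraph{Case 2.} The stored block contains $e$. We increase $k$ by one, and if it now exceeds $K$, the element \emph{abandons} the epoch. This case occurs at most $K+1$ times while $e$ follows one epoch. If $e$ abandons the epoch, then for every scale $k$ it has rejected $g_k(\lambda_j(e))$ in some step. So it is bad for the epoch.

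\begin{claim}
With high probability, a phase finds a common independent set of weight at least $\OPT-\Delta/2$ with $O(nL^5)+\tilde{O}(r^5)$ rank calls.
\end{claim}
\begin{proof}
An element follows an epoch only if this epoch is the whole phase or one of the two halves of an epoch that the element has abandoned. By Claim~\ref{clm:bad}, there are $O((n+m)L^3)$ pairs of an element and an epoch that it follows. By the two cases above, each pair accounts for $O(L)$ rejections, and each rejection costs $O(\log n)$ calls. The remaining work of this section takes $\tilde{O}(r)$ calls per step. Since $m=\tilde{O}(r^2)$, finding the violators costs $O(nL^5)+\tilde{O}(r^2)$ calls in total.

The $T$ applications of Claim~\ref{clm:solve} cost $\tilde{O}(r^5)$ calls. At the end we compute an optimal solution within $U$, which takes $O(|U|r^2)=\tilde{O}(r^5)$ calls~\cite{BCG86}. Its weight is at least $\OPT-\Delta/2$ by Claim~\ref{clm:cost} and Lemma~\ref{lem:clarkson}.
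\end{proof}

We start with $I_0=\emptyset$ and $\Delta=rW$, and we halve $\Delta$ after each phase until $\Delta<1$. There are $O(L)$ phases, and the last solution is optimal because the weights are integers. This proves Theorem~\ref{thm:rank}.

\section{Implementation of the search for an augmenting path}\label{sec:ind}

In this section there are no weights, and we only use the independence oracle. Let $S$ be a common independent set, and let $\mathsf{s},\mathsf{t}$ be two new vertices. For $e\notin S$, let $\In(e)$ be the set of $u\in S$ such that $S-u+e$ is independent in $M_1$, together with $\mathsf{s}$ if $S+e$ is independent in $M_1$. Define $\Out(e)$ in the same way from $M_2$ and $\mathsf{t}$. Let $H$ be the directed graph on $S\cup\{\mathsf{s},\mathsf{t}\}$ whose arcs are the pairs in $\bigcup_e\In(e)\times\Out(e)$. This is the usual exchange graph with the vertices outside $S$ eliminated. Hence $S$ has maximum size if and only if $H$ has no path from $\mathsf{s}$ to $\mathsf{t}$~\cite{Cunningham86}.

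For a nonempty $Y\subseteq S$, the set $(S\setminus Y)+e$ is independent in $M_1$ if and only if $Y$ meets $\In(e)$. So, as in~\cite{Nguyen19,CLSSW19}, binary search finds the first member of $\In(e)$ or $\Out(e)$ in any ordered list of vertices with $O(\log(2r))$ calls.

We record arcs of $H$, each with an element that creates it. Let $Z$ be the set of vertices reachable from $\mathsf{s}$ through recorded arcs, so initially $Z=\{\mathsf{s}\}$. Every $e\notin S$ draws its own uniformly random order of the vertices. In the manner of randomized decremental graph algorithms, it keeps one random out-neighbor as a \emph{witness}, and we leave it alone until the witness is reached. An element is \emph{due} if it is not retired and either has no witness yet or has its witness in $Z$. In each round we process all due elements with the current set $Z$, and then we recompute $Z$. We stop when no element is due. A due element $e$ is processed as follows.

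\paragraph{Case 1.} $\In(e)$ meets $Z$. We find a vertex $u$ in the intersection, record all arcs of $\{u\}\times\Out(e)$, and retire $e$.

\paragraph{Case 2.} $\In(e)$ does not meet $Z$. If $\Out(e)\subseteq Z$, we retire $e$. Otherwise its new witness is the first vertex $v$ of $\Out(e)\setminus Z$ in its order, and we record all arcs of $\In(e)\times\{v\}$.

\medskip
When recording arcs, we search only among the endpoints whose arc is not recorded yet. Thus processing an element takes a constant number of binary searches, plus one for each new arc.

\begin{claim}
At the end, $Z$ is the set of vertices reachable from $\mathsf{s}$ in $H$. The expected number of calls is $O(n\log^2(2r)+r^2\log(2r))$.
\end{claim}
\begin{proof}
Suppose that $\In(e)$ meets the final set $Z$. If $e$ were not retired, a recorded arc would lead from $Z$ to its witness, so $e$ would be due. Hence $e$ is retired and $\Out(e)\subseteq Z$. Thus no arc of $H$ leaves $Z$.

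There are $O(r^2)$ arcs, so it remains to bound the number of witnesses of an element $e$. Fix the orders of all other elements. Let $Z_1'\subseteq Z_2'\subseteq\cdots$ be the sets at the start of the rounds when the algorithm is run without $e$, repeating the last set after it stops. These sets do not depend on the order of $e$. All arcs contributed by $e$ have their tails in $\In(e)$. By induction, the actual set in round $i$ equals $Z_i'$ as long as $Z_i'$ does not meet $\In(e)$. In the first round in which it does, the actual set contains $Z_i'$, so $e$ is due and retires, unless it has retired already.

Therefore every witness of $e$ is the first vertex, in a uniformly random order, of one of the fixed decreasing sets $\Out(e)\setminus Z_i'$. List $\Out(e)$ so that these sets are suffixes of the list. The $j$th vertex from the end can be a witness only if it comes first in the random order among the last $j$ vertices. This has probability $1/j$, so $e$ has $O(\log(2r))$ witnesses in expectation.
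\end{proof}

If $\mathsf{t}\notin Z$, then $S$ has maximum size. Otherwise the arcs of a simple recorded path to $\mathsf{t}$ are created by at most $r+1$ elements. The set $S$ is not maximum in the restriction to $S$ and these elements. We build the exchange graph of this restriction with $O(r^2)$ calls and augment along a shortest path. This proves the first part of Theorem~\ref{thm:ind}.

For the second part, we use the algorithm of Quanrud~\cite{Quanrud24}, which with high probability finds a $(1-\eps)$-approximate solution with $\tilde{O}(n/\eps+r^{3/2}/\eps^3)$ independence calls. With $\eps=1/(2\sqrt r)$, it costs $\tilde{O}(n\sqrt r+r^3)$ calls and leaves at most $\sqrt r$ augmentations. Each of them, and the final check of optimality, costs $\tilde{O}(n+r^2)$ calls in expectation. The total is $\tilde{O}(n\sqrt r+r^3)$.

\end{document}
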